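\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage,booktabs}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\gap}{\mathrm{gap}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\bE}{\boldsymbol{E}}
\newcommand{\bF}{\boldsymbol{F}}
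\newcommand{\bP}{\boldsymbol{P}}
\newcommand{\bQ}{\boldsymbol{Q}}
\newcommand{\bX}{\boldsymbol{X}}
\newcommand{\bY}{\boldsymbol{Y}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\bh}{\boldsymbol{h}}
\newcommand{\bchi}{\boldsymbol{\chi}}
\newcommand{\bXi}{\boldsymbol{\Xi}}
\newcommand{\bTheta}{\boldsymbol{\Theta}}

\title{Eigenvalue Gaps, Eigenvector Conditioning, and Diagonalization\\ with Polylogarithmically Many Random Bits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $A$ be a complex $n\times n$ matrix with $\|A\|\le1$, and let $\gamma\in(0,1)$. From $O(\log^3(n/\gamma))$ random bits, and without looking at $A$, we construct a real matrix $E$ with $\|E\|\le\gamma$ such that, with probability at least $1-\gamma/n$, the eigenvector condition number and the inverse minimum eigenvalue gap of $A+E$ are both $\poly(n/\gamma)$. Multiplying a vector by $E$ takes $O(n\log^2(n/\gamma))$ operations. As a consequence, in exact arithmetic every matrix can be approximately diagonalized in nearly matrix multiplication time with $O(\log^3(n/\gamma))$ random bits.

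Earlier perturbations that give polynomial bounds without reading $A$ use $n^{1+\Omega(1)}$ independent random variables. We show that logarithmically many bits are necessary, and that no perturbation with $n^{1+o(1)}$ nonzero entries can give polynomial bounds. The main step is a lower bound on the singular values of all shifts of the perturbed matrix. It adapts the Schur complement method of \cite{overlaps} to a setting where only $4$-wise independence is available.
\end{abstract}

\section{Introduction}

The accuracy of an eigenvalue algorithm is limited by the stability of the spectrum of its input. For a matrix $X=\sum_{i=1}^n\lambda_i\Pi_i$ with distinct eigenvalues and rank one spectral projectors $\Pi_i$, this stability is measured by
\[
\kappa(\lambda_i):=\|\Pi_i\|,\qquad
\kappa_V(X):=\inf_{X=VDV^{-1}}\|V\|\|V^{-1}\|,\qquad
\gap(X):=\min_{i\ne j}|\lambda_i-\lambda_j|,
\]
where $D$ is diagonal. These are the \emph{eigenvalue condition numbers}, the \emph{eigenvector condition number} and the \emph{minimum gap}. A given matrix may have $\kappa_V=\infty$ and $\gap=0$. However, after adding Gaussian noise of norm about $\gamma$ to any $A$ with $\|A\|\le1$, both $\kappa_V$ and $1/\gap$ are $\poly(n/\gamma)$ with high probability. This effect, known as \emph{pseudospectral shattering}, is the basis of the nearly matrix multiplication time diagonalization algorithm of \cite{shattering}.

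Gaussian noise requires $n^2$ random variables, and it makes a sparse input dense. The authors of \cite{shattering} asked whether the randomness in their algorithm can be removed, and identified the perturbation as the main obstacle. Here we study \emph{oblivious} perturbations, whose law does not depend on $A$. They are the ones that can be used without first doing a spectral computation on $A$. There are two questions. How many random bits does oblivious shattering need? Can a perturbation that is applied to vectors in nearly linear time give polynomial bounds? To our knowledge the best previous answer to both is that of \cite{sparse}, where polynomial bounds require $n^{1+\alpha}$ independent entries for a constant $\alpha>0$. We show (Theorem \ref{thm:main}) that polylogarithmically many bits and nearly linear time are enough, simultaneously.

Our starting point is the method of Banks, Garza-Vargas, Kulkarni and Srivastava \cite{overlaps}. To control the small singular values of a random matrix, they pass to a corner of its inverse, use the Schur complement formula to exhibit a bilinear dependence on two off-diagonal blocks, and reveal these blocks one after the other. In their model the blocks are given. We design the perturbation so that it \emph{is} the bilinear term:
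\begin{equation}\label{eq:border}
(M+\tau XY^\T)^{-1}\quad\text{is the upper left corner of}\quad
\begin{pmatrix}M&\tau X\\ Y^\T&-I\end{pmatrix}^{-1}.
\end{equation}
Suppose that $M$ is nearly singular in $k$ directions and that $X,Y$ have $R\ll k$ columns. Revealing $X$, and then $Y$, poses two questions about very rectangular random matrices. Both can be answered with second moments, so $O(\log n)$ random bits suffice to repair about $R$ of the $k$ directions. Repeating this step leaves $O(\log(n/\gamma))$ bad directions, simultaneously for all complex shifts.

The remaining directions are handled by a perturbation of logarithmic rank, whose few parameters we can afford to sample to high precision. At this stage there is a parallel with \cite{overlaps}: under real noise, the \emph{first} powers of the $\kappa(\lambda_i)$ are governed by a length. There it is the length of the pseudospectrum on the real line. Here it is the length of the curves along which the eigenvalues move.

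\begin{remark}[Recent Deterministic Work]
Colbrook \cite{colbrook} has given a deterministic algorithm, in exact arithmetic, that finds a regularizing perturbation and an eigensystem in cubic time up to logarithmic factors. That perturbation is computed from $A$, as any deterministic one must be (Proposition \ref{prop:seed}). Ours is generated in nearly linear time with no access to $A$, so it can be used in subcubic algorithms and when $A$ is available only through matrix-vector products.
\end{remark}

\subsection{Results and Organization}

\emph{Notation.} The random ingredients of the construction are printed in boldface. Singular values are ordered $\sigma_1\ge\sigma_2\ge\cdots$, the operator and Frobenius norms are $\|\cdot\|$ and $\|\cdot\|_F$, and $[M,Z]$ is the matrix $M$ with the columns of $Z$ appended. Logarithms are natural. Throughout, $n\ge2$ and $\gamma\in(0,1)$.

\begin{definition}
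Let $R\le n$ be a power of two. A \emph{sketch of width $R$} is the $n\times R$ matrix with entries $\bX_{ia}=\bchi_i\one\{\bh(i)=a\}$. Here the $\bchi_i$ are $4$-wise independent uniform signs, and the $\bh(i)$ are pairwise independent, uniform on $\{1,\dots,R\}$, and independent of the signs. A sketch of width one is simply a vector of $4$-wise independent signs.
\end{definition}

\begin{definition}[The Perturbation]\label{def:E}
Let $C_0\ge2000$ be the absolute constant fixed in Section \ref{sec:shifts}, and put
\[
q:=\lceil C_0\log(n/\gamma)\rceil,\qquad p:=100q,\qquad
\tau:=\text{the largest power of two at most }\frac{\gamma}{2np^2}.
\]
Let $k_1:=n$ and $k_{j+1}:=\lfloor31k_j/32\rfloor$. Let $J$ be the number of indices $j$ with $k_j\ge2q$, and for $j\le J$ let $R_j$ be the largest power of two at most $k_j/(2q)$. Set
\[
\bE:=\tau\left(\bF+\bP\,\bXi\,\bQ^\T\right),\qquad
\bF:=\sum_{j=1}^J\sum_{u=1}^q\bX_{j,u}\bY_{j,u}^\T .
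\]
The $\bX_{j,u},\bY_{j,u}$ are sketches of width $R_j$. The columns of the $n\times p$ matrices $\bP,\bQ$ are sketches of width one. The entries of the $p\times p$ matrix $\bXi$ are uniform on $2^{-\beta}\Z\cap[0,1)$, where $\beta=O(\log(n/\gamma))$ is fixed in Section \ref{sec:final}. All of these objects are independent.
\end{definition}

Note that $q\ge\max\{1000,\log n\}$ and $J\le32\log n$. A sketch has Frobenius norm $\sqrt n$, so for every value of the random bits,
\begin{equation}\label{eq:norm}
\|\tau\bF\|,\ \|\bE\|\le\tau n(Jq+p^2)\le2\tau np^2\le\gamma .
\end{equation}

The two stages of the proof are linked by a quantitative form of controllability and observability.

\begin{definition}
Let $M\in\C^{n\times n}$ and $P,Q\in\R^{n\times p}$. The triple $(M,P,Q)$ is \emph{$\theta$-minimal} if
\[
\sigma_n\big([M-z,\,P]\big)\ge\theta\quad\text{and}\quad\sigma_n\big([(M-z)^\T,\,Q]\big)\ge\theta\qquad\text{for every }z\in\C .
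\]
\end{definition}

\begin{theorem}[Singular Values of All Shifts]\label{thm:shifts}
Let $A\in\C^{n\times n}$ with $\|A\|\le1$, and put $\theta:=\frac14\tau n^{-10^4}$. With probability at least $1-\gamma/(2n)$, the triple $(A+\tau\bF,\bP,\bQ)$ is $2\theta$-minimal.
\end{theorem}

Theorem \ref{thm:shifts} is proved in Sections \ref{sec:border} and \ref{sec:shifts}, using the anticoncentration estimates of Section \ref{sec:anti}. The next statement is proved in Sections \ref{sec:gap} and \ref{sec:kappa}, and its parameters are arbitrary.

\begin{theorem}[Low Rank Perturbations of Minimal Triples]\label{thm:feedback}
Let $0<\theta\le1$ and $0<\tau\le1/(np^2)$. Let $(M,P,Q)$ be $\theta$-minimal, where $P,Q\in\{\pm1\}^{n\times p}$, $\|M\|\le2$, and $M$ has distinct eigenvalues. Let $\bTheta$ be a $p\times p$ matrix of independent uniform variables on $[0,1]$, and put $\Gamma:=48p^2n^6/(\tau\theta^2)$. For every $\delta\in(0,1)$, with probability at least $1-2\delta$ the matrix $M+\tau P\bTheta Q^\T$ satisfies
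\[
\sum_{i=1}^n\kappa(\lambda_i)\le\frac\Gamma\delta\qquad\text{and}\qquad\gap\ge\frac\delta{\Gamma^2}.
\]
\end{theorem}

Together these give the main result.

\begin{theorem}[Shattering with Few Random Bits]\label{thm:main}
The real matrix $\bE$ has norm at most $\gamma$. It is generated, in factored form, from $O(\log^3(n/\gamma))$ uniform bits in time $n\log^{O(1)}(n/\gamma)$, after which $\bE v$ and $\bE^\T v$ can be computed in $O(n\log^2(n/\gamma))$ arithmetic operations. There is an absolute constant $C$ such that for every $A\in\C^{n\times n}$ with $\|A\|\le1$,
\[
\P\Big[\kappa_V(A+\bE)\le(n/\gamma)^C\ \text{ and }\ \gap(A+\bE)\ge(\gamma/n)^C\Big]\ge1-\frac\gamma n .
\]
\end{theorem}

Our value of $C$ is very large, and we have not tried to reduce it. It enters the following application, proved in Section \ref{sec:diag}, only through constant factors in the costs and through the bound on $\|V\|\|V^{-1}\|$.

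\begin{theorem}[Diagonalization]\label{thm:diag}
Suppose that $n\times n$ matrices can be multiplied in $O(n^\omega)$ operations, with $\omega>2$. There is an algorithm in exact arithmetic which, given $\gamma$ and $A\in\C^{n\times n}$ with $\|A\|\le1$, returns with probability at least $1-2\gamma/n$ a diagonal $D$ and an invertible $V$ such that
\[
\|A-VDV^{-1}\|\le2\gamma\qquad\text{and}\qquad\|V\|\|V^{-1}\|\le(n/\gamma)^{O(1)} .
\]
It uses $O(\log^3(n/\gamma))$ random bits and, once these have been expanded, $O(n^\omega\log^2(n/\gamma))$ arithmetic operations and comparisons.
\end{theorem}

Section \ref{sec:further} lists some open problems. Appendix \ref{sec:lower} shows that Theorem \ref{thm:main} needs at least logarithmically many bits and cannot be achieved with $n^{1+o(1)}$ nonzero entries.

\subsection{Related Work}

\paragraph{Dense Perturbations.}
Davies \cite{davies} conjectured that every matrix is close to one with well conditioned eigenvectors. This was proved with complex Gaussian noise in \cite{bkms}, and a gap bound was added in \cite{shattering}. Real perturbations with independent absolutely continuous entries were treated in \cite{overlaps} and, independently, by Jain, Sah and Sawhney \cite{jss}. These works use $n^2$ independent variables, and they obtain far smaller exponents than ours.

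\paragraph{Perturbations with Less Randomness.}
Shah, Srivastava and Zeng \cite{sparse} add Gaussians to a random sparse set of entries. For $\gamma=1/\poly(n)$, they obtain polynomial bounds on $\kappa_V$ and $1/\gap$ from $O(n^{1+\alpha})$ entries, and quasipolynomial bounds from $O(n\log^2n)$ entries. Proposition \ref{prop:sparse} shows that the loss in the second regime is unavoidable for sparse perturbations. For the related task of conditioning a linear system, Chenakkod, Derezi\'nski, Dong and Rudelson \cite{cddr} give an oblivious perturbation that uses $O(n)$ random numbers. Table \ref{tab:results} summarizes the results on shattering.

\begin{table}[ht]
\centering\small
\begin{tabular}{@{}lllll@{}}
\toprule
Result & Oblivious & Randomness & Cost & $\kappa_V$ and $1/\gap$\\ \midrule
\cite{shattering,overlaps,jss} & yes & $n^2$ variables & $n^2$ per product & polynomial\\
\cite{sparse} & yes & $n^{1+\alpha}$ variables & $n^{1+\alpha}$ per product & polynomial\\
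\cite{sparse} & yes & $n\log^2n$ variables & $n\log^2n$ per product & quasipolynomial\\
\cite{colbrook} & no & none & $n^3\log^{O(1)}n$ to construct & polynomial\\
Theorem \ref{thm:main} & yes & $\log^3n$ bits & $n\log^2n$ per product & polynomial\\
\bottomrule
\end{tabular}
\caption{Regularizing perturbations of norm $\gamma=1/\poly(n)$, with constant factors omitted.}\label{tab:results}
\end{table}

\paragraph{Bordering and Sketching.}
Bordering a matrix to remove its small singular values is a standard device, known in spectral theory as a Grushin problem \cite{sz}. Sj\"ostrand \cite{sjostrand} removes them a constant fraction at a time by successive perturbations of rapidly decreasing size. We borrow that outline. To end with a polynomial bound we must lose only a constant factor per round, which we do by tracking a truncated Frobenius norm of the inverse. Our sketches are the CountSketch matrices of \cite{ccf}, and Lemma \ref{lem:sketch} is a variant of the second moment computation used for sparse subspace embeddings in \cite{mm,nn}.

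\paragraph{Control Theory and the Sign Function.}
With $\theta>0$ unspecified, minimality is the test of Hautus \cite{hautus}. Davison and Wang \cite{dw} showed that generic output feedback gives a minimal system distinct eigenvalues, and Theorem \ref{thm:feedback} is a quantitative form of this. Section \ref{sec:diag} uses Roberts' iteration for the matrix sign function \cite{roberts} and a randomly shifted grid, as does \cite{shattering}. It avoids the randomized deflation step of that paper by filtering a single vector.

\subsection{Probabilistic and Linear Algebraic Preliminaries}

A sketch costs $O(\log n)$ bits. Indeed, in a field of $2^\ell\in[n,2n)$ elements, the values of a random polynomial of degree at most three at $n$ fixed points are uniform and $4$-wise independent. We take $\bchi_i$ from one bit of such a polynomial and $\bh(i)$ from $\log_2R$ bits of another.

If each event in a sequence has conditional probability at least (at most) $\alpha$ given the past, then the number that occur stochastically dominates (is dominated by) a binomial variable with parameter $\alpha$. We combine this with the Chernoff--Hoeffding bounds
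\begin{equation}\label{eq:chernoff}
\P[\Bin(q,\tfrac18)>q/4]\le e^{-q/32},\qquad \P[\Bin(100q,\tfrac1{24})<2q]\le e^{-q/2}.
\end{equation}

For any rectangular matrix $N$, define
\[
T_r(N):=\sum_{i=1}^r\sigma_i(N)^{-2}\in[0,\infty],\qquad T_0(N):=0 .
\]
This is nondecreasing in $r$ and invariant under transposition. If $W_1,W_2$ have orthonormal columns and $\Delta$ has rank at most $R\le r$, then interlacing of singular values gives
\begin{equation}\label{eq:interlace}
T_r(N)\le T_r(W_1^*NW_2),\qquad T_{r-R}(N+\Delta)\le T_r(N).
\end{equation}
In particular, appending columns does not increase $T_r$. Finally,
\begin{equation}\label{eq:kappas}
\max_i\kappa(\lambda_i)\le\kappa_V\le\sum_i\kappa(\lambda_i).
\end{equation}
For the upper bound, write $\Pi_i=v_iw_i^*$ with $\|v_i\|=\|w_i\|$ and bound both operator norms by Frobenius norms.

\section{Anticoncentration}\label{sec:anti}

We need one estimate for each stage. The first says that a thin sketch is well spread on any fixed subspace.

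\begin{lemma}[Sketches]\label{lem:sketch}
Let $\bX$ be a sketch of width $R$, and let $L\in\C^{n\times k}$ have orthonormal columns.
\begin{enumerate}
\item[(a)] For fixed $B_1,B_2$ of compatible sizes, $\E\|B_1\bX-B_2\|_F^2=\|B_1\|_F^2+\|B_2\|_F^2$.
\item[(b)] With $j:=\lceil3R/4\rceil$, we have $\P[\sigma_j(L^*\bX)^2\ge k/(2R)]\ge1-32R/k$.
\item[(c)] If $R=1$, then $\P[\|L^*\bX\|^2\ge k/2]\ge1/12$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from $\E\bX=0$ and $\E\bX\bX^\T=I$. Put $H=LL^*$ and write $\bX^\T H\bX=S_1+S_2$, where
\[
S_1=\sum_iH_{ii}\,e_{\bh(i)}e_{\bh(i)}^\T,\qquad
S_2=\sum_{i<l}\bchi_i\bchi_l\left(H_{il}\,e_{\bh(i)}e_{\bh(l)}^\T+H_{li}\,e_{\bh(l)}e_{\bh(i)}^\T\right).
\]
We have $\E S_1=(k/R)I$, and pairwise independence of $\bh$ gives $\E\|S_1-(k/R)I\|_F^2\le\sum_iH_{ii}^2$. Given $\bh$, the products $\bchi_i\bchi_l$ are centered and orthonormal. Hence $S_2$ is uncorrelated with $S_1$, and $\E\|S_2\|_F^2\le4\sum_{i<l}|H_{il}|^2$. It follows that
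\begin{equation}\label{eq:var}
\E\big\|\bX^\T H\bX-(k/R)I\big\|_F^2\le2\|H\|_F^2=2k .
\end{equation}
Each eigenvalue of $\bX^\T H\bX$ below $k/(2R)$ contributes at least $k^2/(4R^2)$ to the squared norm, so the expected number of these is at most $8R^2/k$. By Markov's inequality, there are more than $R/4$ of them with probability at most $32R/k$. This is (b).

When $R=1$, the variable $\|L^*\bX\|^2$ has mean $k$ and, by \eqref{eq:var}, variance at most $2k$. The Paley--Zygmund inequality bounds the probability in (c) from below by $\frac14k^2/(k^2+2k)\ge\frac1{12}$.
\end{proof}

The second estimate says that an eigenvalue driven by one real parameter cannot travel far inside a small disk.

\begin{lemma}[Length of an Eigenvalue Path]\label{lem:length}
Let $H(\xi)=H_0+\xi H_1$ with $H_0,H_1\in\C^{m\times m}$. Let $\Omega\subset\R$ be open, and let $w:\Omega\to\C$ be a $C^1$ function such that $w(\xi)$ is an eigenvalue of $H(\xi)$ for each $\xi$. Then for every $\rho>0$,
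\[
\int_\Omega\one\{|w(\xi)|\le\rho\}\,|w'(\xi)|\,d\xi\le4\rho m^2 .
\]
\end{lemma}

\begin{proof}
For real $\xi$ and $x$, let $f(\xi,x):=\det\big(2x-H(\xi)\otimes I-I\otimes\overline{H(\xi)}\big)$. This is a polynomial of degree at most $m^2$ in $\xi$, and it vanishes whenever $\re w(\xi)=x$. Since $f(0,x)\ne0$ for all but finitely many $x$, for all but finitely many $x$ the equation $\re w(\xi)=x$ has at most $m^2$ solutions. The one-dimensional area formula now gives
\[
\int_\Omega\one\{|w|\le\rho\}\,|\re w'|\,d\xi\le\int_{-\rho}^\rho\#\{\xi\in\Omega:\re w(\xi)=x\}\,dx\le2\rho m^2 .
\]
The same argument for $-\ii H$ bounds the contribution of the imaginary part.
\end{proof}

\section{Singular Value Bounds for Bordered Matrices}\label{sec:border}

This section analyzes a single term $\tau\bX\bY^\T$ of the perturbation. We reveal the two borders in \eqref{eq:border} in turn, and then return to the corner.

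\subsection{Two Deterministic Lemmas}

\begin{lemma}[Appending Columns]\label{lem:append}
Suppose that $T_r(N)<\infty$. Let $\Sigma$ be the diagonal matrix of the $r$ largest singular values of $N$, and let the columns of $U$ be corresponding left singular vectors. Let $L$ have orthonormal columns with $L^*U=0$. If $\sigma_j(L^*Z)\ge s>0$, then
\[
T_{r+j}([N,Z])\le T_r(N)+\frac{\|\Sigma^{-1}U^*Z\|_F^2+j}{s^2}.
\]
\end{lemma}

\begin{proof}
Let $V$ hold the corresponding right singular vectors, so that $NV=U\Sigma$. By the singular value decomposition of $L^*Z$, there are matrices $L'$ and $W$, each with $j$ orthonormal columns, such that the range of $L'$ lies in that of $L$ and $D:=L'^*ZW$ is diagonal with entries at least $s$. Then
\[
[U,L']^*\,[N,Z]\begin{pmatrix}V&0\\0&W\end{pmatrix}=\begin{pmatrix}\Sigma&U^*ZW\\0&D\end{pmatrix},
\quad\text{with inverse}\quad
\begin{pmatrix}\Sigma^{-1}&-\Sigma^{-1}U^*ZWD^{-1}\\0&D^{-1}\end{pmatrix}.
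\]
By \eqref{eq:interlace}, $T_{r+j}([N,Z])$ is at most the squared Frobenius norm of this inverse.
\end{proof}

Note that $\|\Sigma^{-1}U^*\|_F^2=T_r(N)$.

\begin{lemma}[Passing to the Corner]\label{lem:corner}
Let $M\in\C^{n\times n}$ and $X,Y\in\R^{n\times R}$, and put $B=\left(\begin{smallmatrix}M&\tau X\\Y^\T&-I\end{smallmatrix}\right)$. Then $T_r(M+\tau XY^\T)\le T_{r+R}(B)$ for $0\le r\le n$.
\end{lemma}

\begin{proof}
Let $M'=M+\tau XY^\T$. If $M'$ is invertible, then so is $B$, and $M'^{-1}$ is a submatrix of $B^{-1}$ by the Schur complement formula. Thus $\sigma_l(M'^{-1})\le\sigma_l(B^{-1})$ for $l\le n$. Equivalently, $\sigma_i(M')\ge\sigma_{i+R}(B)$ for $i\le n$. By continuity the last inequality holds for every $M$, and the lemma follows by summing.
\end{proof}

\subsection{One Step of the Construction}

For $M\in\C^{n\times n}$ and $0\le k\le n$, define
\[
\Phi_k(M):=T_{n-k}(M)+n/\tau^2 .
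\]
We call $k$ the \emph{defect}: it is the number of smallest singular values that $\Phi_k$ ignores.

\begin{proposition}\label{prop:step}
Let $0<\tau\le1$ and $\Phi_k(M)<\infty$, and let $\bX,\bY$ be independent sketches of width $R\le k/1000$. With probability at least $7/8$,
\begin{equation}\label{eq:step}
\Phi_{k-\lceil R/2\rceil}\big(M+\tau\bX\bY^\T\big)\le e^{600R/k}\,\Phi_k(M).
\end{equation}
\end{proposition}

\begin{proof}
Put $j=\lceil3R/4\rceil$ and $t_0=T_{n-k}(M)$.

\medskip\noindent\emph{Step 1: Revealing the Columns.}
Apply Lemma \ref{lem:append} with $N=M$, $r=n-k$ and $Z=\tau\bX$, letting $L$ span the $k$-dimensional orthogonal complement of $U$. By Lemma \ref{lem:sketch} and Markov's inequality, except with probability $32R/k+1/100$ we have
\[
\sigma_j(L^*\bX)^2\ge\frac k{2R}\qquad\text{and}\qquad\|\Sigma^{-1}U^*\bX\|_F^2\le100t_0 .
\]
On this event, $t_1:=T_{n-k+j}([M,\tau\bX])$ satisfies
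\begin{equation}\label{eq:t1}
t_1\le t_0+\frac{2R}k\left(100t_0+\frac R{\tau^2}\right)\le t_0+\frac{200R}k\left(t_0+\frac n{\tau^2}\right).
\end{equation}

\medskip\noindent\emph{Step 2: Revealing the Rows.}
Condition on a value of $\bX$ for which \eqref{eq:t1} holds, and let $B$ be as in Lemma \ref{lem:corner}. Then
\[
B^\T=[N,Z],\qquad\text{where}\quad N=[M,\tau\bX]^\T,\quad Z=\begin{pmatrix}\bY\\-I\end{pmatrix}.
\]
Apply Lemma \ref{lem:append} to this $N$ with $r=n-k+j$, and let $U,\Sigma$ now refer to it. The vectors in $\C^n\oplus0\subset\C^{n+R}$ that are orthogonal to $U$ form a space of dimension at least $n-r=k-j\ge k/2$. We may therefore choose $L=\binom{L_1}0$ with $k-j$ orthonormal columns in this space, as a function of $\bX$ alone. With this choice the deterministic block drops out: $L^*Z=L_1^*\bY$.

By Lemma \ref{lem:sketch}(a), $\E\|\Sigma^{-1}U^*Z\|_F^2=t_1$. So except with probability $64R/k+1/100$ we have $\sigma_j(L^*Z)^2\ge k/(4R)$ and $\|\Sigma^{-1}U^*Z\|_F^2\le100t_1$. On this event, $t_2:=T_{n-k+2j}(B)$ satisfies
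\begin{equation}\label{eq:t2}
t_2\le t_1+\frac{4R}k(100t_1+R)\le t_1+\frac{400R}k\left(t_1+\frac n{\tau^2}\right).
\end{equation}

\medskip\noindent\emph{Step 3: Conclusion.}
Lemma \ref{lem:corner} gives $T_{n-k+2j-R}(M+\tau\bX\bY^\T)\le t_2$, and $2j-R\ge\lceil R/2\rceil$. By \eqref{eq:t1} and \eqref{eq:t2},
\[
t_2+n/\tau^2\le(1+200R/k)(1+400R/k)\,\Phi_k(M),
\]
which implies \eqref{eq:step}. The total failure probability is at most $96R/k+2/100<1/8$.
\end{proof}

\section{Singular Value Bounds for All Complex Shifts}\label{sec:shifts}

We now prove Theorem \ref{thm:shifts}, with the parameters of Definition \ref{def:E}. The argument for a fixed shift is arranged so that increasing $q$ lowers the failure probability exponentially, while the singular value bound depends on $q$ only through $\tau$. This is what permits a union bound over shifts.

\begin{lemma}[Reducing the Defect]\label{lem:phases}
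For every $M\in\C^{n\times n}$, with probability at least $1-Je^{-q/32}$,
\[
\Phi_{k_{J+1}}(M+\tau\bF)\le n^{19201}/\tau^2 .
\]
\end{lemma}

\begin{proof}
Let $M_j$ be $M$ plus the terms of $\tau\bF$ with first index less than $j$. Fix $j\le J$, condition on $M_j$, and suppose that $\Phi_{k_j}(M_j)<\infty$. We claim that, except with probability $e^{-q/32}$,
\begin{equation}\label{eq:phase}
\Phi_{k_{j+1}}(M_{j+1})\le e^{600}\,\Phi_{k_j}(M_j).
\end{equation}
Write $R=R_j$, so that $k_j/(4q)<R\le k_j/(2q)$. Add the $q$ terms $\tau\bX_{j,u}\bY_{j,u}^\T$ one at a time, keeping a running defect $k$ that starts at $k_j$. Call a step \emph{good} if \eqref{eq:step} holds for the current matrix and defect, and in that case replace $k$ by $k-\lceil R/2\rceil$. After a bad step, replace $k$ by $\min\{n,k+R\}$. By \eqref{eq:interlace}, a bad step does not increase the tracked value of $\Phi$.

At all times $k\ge k_j-qR\ge k_j/2$, so $R/k\le1/q\le1/1000$. Hence each step multiplies the tracked value by at most $e^{600/q}$. By Proposition \ref{prop:step}, each step is bad with conditional probability at most $1/8$. By \eqref{eq:chernoff}, except with probability $e^{-q/32}$ at most $q/4$ steps are bad, and then the final defect is at most
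\[
k_j-\frac{3q}4\cdot\frac R2+\frac q4\cdot R=k_j-\frac{qR}8\le\frac{31}{32}k_j .
\]
Being an integer, it is at most $k_{j+1}$. Since $\Phi_k$ is nonincreasing in $k$, this proves \eqref{eq:phase}.

The lemma follows from $\Phi_{k_1}(M)=n/\tau^2$ and $e^{600J}\le n^{19200}$.
\end{proof}

\begin{lemma}[Removing the Last Directions]\label{lem:last}
Let $M\in\C^{n\times n}$ and $0\le m\le\min\{n,2q\}$. With probability at least $1-e^{-q/2}$,
\[
T_n([M,\bP])\le(en)^{48}\big(T_{n-m}(M)+1\big).
\]
\end{lemma}

\begin{proof}
We may assume that $T_{n-m}(M)<\infty$. Append the $100q$ columns of $\bP$ one at a time, with a running defect $k$ that starts at $m$. Let $N$ be the current matrix, put $t=T_{n-k}(N)$, and suppose that $k\ge1$. Take $U,\Sigma$ as in Lemma \ref{lem:append} with $r=n-k$, and let $L$ span the orthogonal complement of $U$. By Lemma \ref{lem:sketch}(a),(c) and Markov's inequality, the next column $\bx$ satisfies
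\[
\|L^*\bx\|^2\ge k/2\qquad\text{and}\qquad\|\Sigma^{-1}U^*\bx\|^2\le24t
\]
with conditional probability at least $\frac1{12}-\frac1{24}=\frac1{24}$. If it does, Lemma \ref{lem:append} with $j=1$ gives
\[
T_{n-k+1}([N,\bx])+1\le(1+48/k)(t+1),
\]
and we lower $k$ by one. Otherwise we keep $k$, and the tracked value does not increase. By \eqref{eq:chernoff}, the defect reaches zero except with probability $e^{-q/2}$. The total growth is at most $\prod_{k=1}^n(1+48/k)\le(en)^{48}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:shifts}]
Fix $z\in\C$ and put $M=A+\tau\bF-z$. Apply Lemma \ref{lem:phases} to $A-z$. Then, conditionally on $\bF$, apply Lemma \ref{lem:last} with $m=k_{J+1}<2q$ to $(M,\bP)$ and to $(M^\T,\bQ)$. Since $(en)^{48}n^{19201}\le n^{20000}$, except with probability $(J+2)e^{-q/32}$ we obtain
\begin{equation}\label{eq:pointwise}
\sigma_n([M,\bP])\ge4\theta\qquad\text{and}\qquad\sigma_n([M^\T,\bQ])\ge4\theta .
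\end{equation}
Both singular values are $1$-Lipschitz in $z$. By \eqref{eq:norm}, both are at least $1$ when $|z|>3$. It is therefore enough that \eqref{eq:pointwise} hold on a $2\theta$-net of the disk $|z|\le3$, and there is such a net with at most $16/\theta^2$ points.

Using $\tau>\gamma/(4np^2)$ and $J+2\le34q$, the probability of failure somewhere on the net is
\[
O\big((n/\gamma)^{20002}\,q^5e^{-q/32}\big)=O\big((n/\gamma)^{20002-C_0/64}\big),
\]
with implied constants that do not depend on $C_0$. Since $n/\gamma\ge2$, we can fix $C_0$ so that this is at most $\gamma/(2n)$.
\end{proof}

\section{Lower Bounds on the Minimum Eigenvalue Gap}\label{sec:gap}

Here and in Section \ref{sec:expect} we work under the hypotheses of Theorem \ref{thm:feedback}. For $\Theta\in[0,1]^{p\times p}$, write $X=X(\Theta):=M+\tau P\Theta Q^\T$. The bound on $\tau$ gives
\[
\|X\|\le3,\qquad\|\tau P\Theta\|\le1,\qquad\|\tau\Theta Q^\T\|\le1 .
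\]
The discriminant of the characteristic polynomial of $X$ is a polynomial in $\Theta$, and it is nonzero at $\Theta=0$. So $X(\bTheta)$ almost surely has distinct eigenvalues. More precisely, for almost every value of the entries other than $\Theta_{ab}$, the eigenvalues are distinct for all but finitely many $\Theta_{ab}$, and on the complementary intervals they can be labeled as analytic functions of $\Theta_{ab}$. Writing $\partial_{ab}=\partial/\partial\Theta_{ab}$, first order perturbation theory gives
\begin{equation}\label{eq:derivative}
\partial_{ab}\lambda_i=\tau\,(Q^\T\Pi_iP)_{ba}.
\end{equation}

Minimality enters only through the next lemma, which ensures that these derivatives are not too small.

\begin{lemma}\label{lem:visible}
Let $z\in\C$ and $D\in\C^{n\times n}$, and suppose that $\|(X-z)D\|\le\eta$ and $\|D(X-z)\|\le\eta$. Then
\[
\theta^2\|D\|\le4\|Q^\T DP\|+3\sqrt{np}\,\eta .
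\]
\end{lemma}

\begin{proof}
For every vector $v$, minimality gives
\[
\theta\|v\|\le\|(M-z)v\|+\|Q^\T v\|\le\|(X-z)v\|+2\|Q^\T v\| .
\]
Taking $v=Dy$ for unit vectors $y$ yields $\theta\|D\|\le\eta+2\|Q^\T D\|$. In the same way, $\theta\|w\|\le\|w^*(X-z)\|+2\|w^*P\|$ for every $w$. Taking $w^*=y^*Q^\T D$ yields $\theta\|Q^\T D\|\le\|Q\|\eta+2\|Q^\T DP\|$. Combine the two bounds, using $\theta\le1$ and $\|Q\|\le\sqrt{np}$.
\end{proof}

\begin{proposition}\label{prop:gap}
If $K,s>0$ satisfy $Ks\le1/\Gamma$, then $X(\bTheta)$ satisfies
\[
\P\Big[\sum_i\kappa(\lambda_i)\le K\ \text{ and }\ \gap\le s\Big]\le\Gamma s .
\]
\end{proposition}

\begin{proof}
On this event choose $i\ne j$ with $|\lambda_i-\lambda_j|\le s$, and put $D=\Pi_i-\Pi_j$. Then $\|D\|\ge1$, because $D$ has the eigenvalue $1$. Moreover
\[
(X-\lambda_i)D=D(X-\lambda_i)=(\lambda_i-\lambda_j)\Pi_j
\]
has norm at most $Ks\le1/\Gamma\le\theta^2/(6\sqrt{np})$. Lemma \ref{lem:visible} gives $\|Q^\T DP\|\ge\theta^2/8$. The operator norm is at most the sum of the moduli of the entries, so by \eqref{eq:derivative} the indicator of the event is at most
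\[
\frac8{\tau\theta^2}\sum_{a,b}\sum_{i\ne j}\one\{|\lambda_i-\lambda_j|\le s\}\,|\partial_{ab}(\lambda_i-\lambda_j)| .
\]
Fix $a,b$ and condition on the other entries of $\bTheta$. Each difference $\lambda_i-\lambda_j$ is an eigenvalue of the $n^2\times n^2$ matrix $X\otimes I-I\otimes X$, which is affine in $\Theta_{ab}$. By Lemma \ref{lem:length}, the integral over $\Theta_{ab}$ of each term is at most $4sn^4$. Summing over $a,b,i,j$ bounds the probability by $32p^2n^6s/(\tau\theta^2)\le\Gamma s$.
\end{proof}

\section{Upper Bounds on the Eigenvalue Condition Numbers}\label{sec:kappa}

\subsection{Bounds in Expectation}\label{sec:expect}

\begin{proposition}\label{prop:kappa}
The eigenvalues of $X(\bTheta)$ satisfy $\E\sum_i\kappa(\lambda_i)\le\Gamma$.
\end{proposition}

\begin{proof}
Apply Lemma \ref{lem:visible} with $D=\Pi_i$, $z=\lambda_i$ and $\eta=0$. Together with \eqref{eq:derivative} it gives
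\[
\kappa(\lambda_i)\le\frac4{\tau\theta^2}\sum_{a,b}|\partial_{ab}\lambda_i| .
\]
Condition on all entries except $\Theta_{ab}$. Since $|\lambda_i|\le3$, Lemma \ref{lem:length} bounds the integral of $|\partial_{ab}\lambda_i|$ over $\Theta_{ab}$ by $12n^2$. Summing over $a,b,i$ gives $48p^2n^3/(\tau\theta^2)\le\Gamma$.
\end{proof}

\subsection{Bounds with High Probability: Proofs of Theorems \ref{thm:feedback} and \ref{thm:main}}\label{sec:final}

\begin{proof}[Proof of Theorem \ref{thm:feedback}]
Put $K=\Gamma/\delta$ and $s=\delta/\Gamma^2$. By Proposition \ref{prop:kappa} and Markov's inequality, $\sum_i\kappa(\lambda_i)>K$ with probability at most $\delta$. Since $Ks=1/\Gamma$, Proposition \ref{prop:gap} applies, and the event it describes has probability at most $\delta/\Gamma\le\delta$.
\end{proof}

To replace $\bTheta$ by its rounding we use a standard stability estimate (compare \cite{shattering}).

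\begin{lemma}\label{lem:stable}
Suppose that $X$ has $\sum_i\kappa(\lambda_i)\le K$ and $\gap(X)\ge s>0$. If $\|\Delta\|\le s/(8K)$, then $\gap(X+\Delta)\ge s/2$ and $\kappa_V(X+\Delta)\le2nK$.
\end{lemma}

\begin{proof}
Outside the open disks of radius $s/4$ about the $\lambda_i$, the spectral expansion gives $\|(X-z)^{-1}\|\le4K/s$. There we also have $\|(X+t\Delta-z)^{-1}\|\le8K/s$ for all $t\in[0,1]$. By continuity, each disk contains exactly one eigenvalue of $X+\Delta$, which gives the gap bound. Integrating the resolvent around a disk bounds the corresponding projector by $(s/4)(8K/s)=2K$. Now use \eqref{eq:kappas}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $p,\tau$ from Definition \ref{def:E}, $\theta$ from Theorem \ref{thm:shifts}, and $\Gamma$ from Theorem \ref{thm:feedback}. Set
\[
\delta=\frac\gamma{4n},\qquad K=\frac\Gamma\delta,\qquad s=\frac\delta{\Gamma^2},
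\]
and let $\beta$ be the least integer with $2^{-\beta}\le s/(16K)$. Both $K$ and $1/s$ are at most $(n/\gamma)^{O(1)}$, so $\beta=O(\log(n/\gamma))$.

Condition on values of $\bF,\bP,\bQ$ for which the conclusion of Theorem \ref{thm:shifts} holds. Since $\|A+\tau\bF\|<2$, there is a matrix $M$ with distinct eigenvalues and $\|M\|\le2$ that lies within $\min\{\theta,s/(16K)\}$ of $A+\tau\bF$. The triple $(M,\bP,\bQ)$ is $\theta$-minimal. Realize $\bXi$ by rounding each entry of $\bTheta$ down to a multiple of $2^{-\beta}$. Then
\[
\big\|(A+\bE)-(M+\tau\bP\bTheta\bQ^\T)\big\|\le\frac s{16K}+\tau np^22^{-\beta}\le\frac s{8K}.
\]
By Theorem \ref{thm:feedback} and Lemma \ref{lem:stable}, with conditional probability at least $1-2\delta$ we have $\kappa_V(A+\bE)\le2nK$ and $\gap(A+\bE)\ge s/2$. The total failure probability is at most $\gamma/(2n)+2\delta=\gamma/n$.

It remains to count resources. The norm bound is \eqref{eq:norm}. There are $2Jq+2p=O(\log^2(n/\gamma))$ sketches. Each uses $O(\log n)$ bits, is tabulated in time $n\log^{O(1)}n$, and is applied to a vector in $O(n)$ operations, as is its transpose. The matrix $\bXi$ uses $p^2\beta=O(\log^3(n/\gamma))$ bits and is applied in $O(p^2)$ operations.
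\end{proof}

\section{Diagonalization}\label{sec:diag}

The algorithm reads off the binary digits of all the eigenvalues at once, and uses them to split one vector into its eigencomponents. The matrices that it iterates are rational functions of $A+\bE$, so most of the error analysis is scalar.

\begin{proof}[Proof of Theorem \ref{thm:diag}]
Form $X=A+\bE$, at a cost of $O(n^2\log^2(n/\gamma))$ operations. Condition on the event of Theorem \ref{thm:main}, and let $K$ be the least power of two with $K\ge(n/\gamma)^C$. Let $w_i$ be a unit left eigenvector of $X$ for $\lambda_i$. Let $\ell$ and $m$ be the least integers, and $H$ the least power of two, such that
\[
2^\ell\ge12K,\qquad(11/12)^m\le\frac\gamma{2n^2},\qquad H\ge\frac{6n^2}\gamma .
\]

\medskip\noindent\emph{Step 1: A Starting Vector and a Grid.}
Draw sketches $\bx_1,\dots,\bx_m$ of width one and uniform integers $c_1,\dots,c_m,u\in\{1,\dots,H\}$, all independent. This takes $O(\log^2(n/\gamma))$ further bits. Put
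\[
g=\sum_ac_a\bx_a,\qquad Z_0=\tfrac14X-(1+\ii)\,2^{-\ell}u/H,\qquad\mu=2^{-\ell}/(2H).
\]
Fix $i$. By Lemma \ref{lem:sketch}(c), except with probability $(11/12)^m$ some $a$ has $|w_i^*\bx_a|\ge1/\sqrt2$. Given the other variables, at most one value of this $c_a$ makes $|w_i^*g|<1/3$. Also, the real part of the $i$th eigenvalue of $Z_0$ is at distance less than $\mu$ from $2^{-\ell}\Z$ for at most one value of $u$, and the same is true of its imaginary part. So except with probability $n(11/12)^m+3n/H\le\gamma/n$:
\begin{itemize}
\item $|w_i^*g|\ge1/3$ for every $i$;
\item the real and imaginary parts of all eigenvalues of $Z_0$ lie in $(-1,1)$ and are at distance at least $\mu$ from $2^{-\ell}\Z$.
\end{itemize}
Assume this from now on. Choose $\eps=(\gamma/n)^{O(1)}$ so small that
\[
\eps\le2^{-\ell-2}\mu\qquad\text{and}\qquad\eta:=2\ell\eps KmH\sqrt n\le\frac\gamma{24n}.
\]

\medskip\noindent\emph{Step 2: Digits.}
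If $t_0$ is the real or imaginary part of an eigenvalue of $Z_0$, put $t_{j+1}=2t_j-\operatorname{sign}t_j$. Then $t_j\in(-1,1)$ and $t_j-2^jt_0\in\Z$, so $|t_j|\ge\mu$ for $j\le\ell$. Call the numbers $\operatorname{sign}t_j$, $0\le j<\ell$, the \emph{digits} of $t_0$. Two numbers with the same digits differ by less than $2^{1-\ell}$.Each eigenvalue of $X$ thus has a string of $2\ell$ digits, from its real and imaginary parts. Two eigenvalues with the same string would differ by less than $8\sqrt2\cdot2^{-\ell}<1/K$. Hence the $n$ strings are distinct.

The map $x\mapsto(x+1/x)/2$ is odd, preserves the right half plane, and squares $(x-1)/(x+1)$. If $|x|\le2$ and $\re x\ge\mu/2$, then $|(x-1)/(x+1)|^2\le1-2\mu/9$. Therefore some iterate $f$ of this map, of order $O(\log(n/\gamma))$, satisfies $|f(x)-\operatorname{sign}\re x|\le\eps$ whenever $|x|\le2$ and $|\re x|\ge\mu/2$. For $0\le j<\ell$, compute
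\[
S_j=f(Z_j),\qquad S_j'=f(-\ii Z_j),\qquad Z_{j+1}=2Z_j-S_j-\ii S_j' .
\]
By induction, each eigenvalue of $Z_j$ is within $(2^{j+1}-2)\eps\le\mu/2$ of the value given by the exact recursion for its real and imaginary parts. So the iterations are well defined, and the eigenvalues of $S_j$ and $S_j'$ are within $\eps$ of the corresponding digits.

\medskip\noindent\emph{Step 3: Splitting the Vector.}
Start with the list $\{g\}$. For each of the $2\ell$ matrices $S\in\{S_j,S_j'\}$ in turn, replace every $v$ in the list by the two vectors $(I\pm S)v/2$, and discard those of norm less than $1/6$.

Each vector produced corresponds to a partial string of digits. Let $\Pi$ be the sum of the $\Pi_i$ over the eigenvalues that match this string. The product of the filters applied so far is a rational function of $X$, and its eigenvalues are within $(1+\eps/2)^{2\ell}-1\le2\ell\eps$ of those of $\Pi$. The vector is therefore within $2\ell\eps K\|g\|\le\eta$ of $\Pi g$. If no eigenvalue matches, then $\Pi g=0$. If $\lambda_i$ matches, then $\|\Pi g\|\ge|w_i^*\Pi g|=|w_i^*g|\ge1/3$.

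Since $\eta<1/6$, a vector is kept exactly when some eigenvalue matches its string. The list therefore has at most $n$ members after each round, and at the end it consists of $v_1,\dots,v_n$ with $\|v_i-\Pi_ig\|\le\eta$. Return $V=[v_1,\dots,v_n]$ and the diagonal matrix with entries $D_{ii}=v_i^*Xv_i/\|v_i\|^2$.

\medskip\noindent\emph{Step 4: Conclusion.}
The inverse of $W=[\Pi_1g,\dots,\Pi_ng]$ has rows $w_i^*/(w_i^*g)$, so $\|W^{-1}\|\le3\sqrt n$. As $\|V-W\|\le\sqrt n\,\eta$, we get $\|V^{-1}\|\le6\sqrt n$. Also $\|V\|\le\sqrt n(K\|g\|+\eta)\le(n/\gamma)^{O(1)}$. The Rayleigh quotient minimizes the residual, so $\|Xv_i-D_{ii}v_i\|\le\|(X-\lambda_i)v_i\|\le4\eta$. Hence
\[
\|X-VDV^{-1}\|\le\|XV-VD\|\,\|V^{-1}\|\le24n\eta\le\gamma,
\]
and $\|A-VDV^{-1}\|\le2\gamma$.

Step 2 uses $O(\log^2(n/\gamma))$ inversions, each costing $O(n^\omega)$ operations \cite{bh}, and Step 3 uses $O(\ell)$ matrix products. The algorithm aborts if it meets a singular matrix or a list with more than $n$ members after a round, so the operation count holds for all random bits.
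\end{proof}

\section{Further Questions}\label{sec:further}

Our upper bound of $O(\log^3(n/\gamma))$ bits does not match the logarithmic lower bound of Proposition \ref{prop:seed}. Lists of perturbations of polynomial size do exist. By Lemma \ref{lem:stable} it suffices to regularize a net of $\exp(O(n^2\log(n/\gamma)))$ matrices $A$, and with positive probability $O(n^2\log(n/\gamma))$ independent copies of $\bE$ include a good one for each. The difficulty is to write such a list down.

\begin{problem}
Construct, deterministically and in polynomial time, a list of perturbations of norm at most $\gamma$ such that for every $A$ with $\|A\|\le1$, some member $E$ of the list makes $\kappa_V(A+E)$ and $1/\gap(A+E)$ polynomial in $n/\gamma$.
\end{problem}

The exponent $C$ is large mainly because of the constants in Proposition \ref{prop:step}, which are compounded over $O(\log n)$ rounds.

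\begin{problem}
Can an efficiently generated perturbation with polylogarithmically many bits achieve $\kappa_V=O(n^{3/2}/\gamma)$, the bound proved for complex Gaussian noise in \cite{bkms}?
\end{problem}

Finally, Theorem \ref{thm:diag} is a statement about exact arithmetic. The perturbation itself has entries with $O(\log(n/\gamma))$ binary digits, but we have not carried out a floating point analysis of Section \ref{sec:diag} comparable to that of \cite{shattering}.

\begin{thebibliography}{99}\small
\bibitem{overlaps} J. Banks, J. Garza-Vargas, A. Kulkarni and N. Srivastava. Overlaps, eigenvalue gaps, and pseudospectrum under real Ginibre and absolutely continuous perturbations. arXiv preprint, May 2020.
\bibitem{shattering} J. Banks, J. Garza-Vargas, A. Kulkarni and N. Srivastava. Pseudospectral shattering, the sign function, and diagonalization in nearly matrix multiplication time. \emph{Found. Comput. Math.} 23, 2023.
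\bibitem{bkms} J. Banks, A. Kulkarni, S. Mukherjee and N. Srivastava. Gaussian regularization of the pseudospectrum and Davies' conjecture. \emph{Comm. Pure Appl. Math.} 74, 2021.
\bibitem{bh} J. R. Bunch and J. E. Hopcroft. Triangular factorization and inversion by fast matrix multiplication. \emph{Math. Comp.} 28, 1974.
\bibitem{ccf} M. Charikar, K. Chen and M. Farach-Colton. Finding frequent items in data streams. \emph{Theoret. Comput. Sci.} 312, 2004.
\bibitem{cddr} S. Chenakkod, M. Derezi\'nski, X. Dong and M. Rudelson. Well-conditioned oblivious perturbations in linear space. Preprint, 2026.
\bibitem{colbrook} M. J. Colbrook. Deterministic regularisation of the nonsymmetric eigenproblem. arXiv:2611.28614, 2026.
\bibitem{davies} E. B. Davies. Approximate diagonalization. \emph{SIAM J. Matrix Anal. Appl.} 29, 2007.
\bibitem{dw} E. J. Davison and S. H. Wang. Properties of linear time-invariant multivariable systems subject to arbitrary output and state feedback. \emph{IEEE Trans. Automat. Control} 18, 1973.
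\bibitem{hautus} M. L. J. Hautus. Controllability and observability conditions of linear autonomous systems. \emph{Indag. Math.} 31, 1969.
\bibitem{jss} V. Jain, A. Sah and M. Sawhney. On the real Davies' conjecture. \emph{Ann. Probab.} 49, 2021.
\bibitem{mm} X. Meng and M. W. Mahoney. Low-distortion subspace embeddings in input-sparsity time and applications to robust linear regression. \emph{STOC}, 2013.
\bibitem{nn} J. Nelson and H. L. Nguyen. OSNAP: faster numerical linear algebra algorithms via sparser subspace embeddings. \emph{FOCS}, 2013.
\bibitem{roberts} J. D. Roberts. Linear model reduction and solution of the algebraic Riccati equation by use of the sign function. \emph{Internat. J. Control} 32, 1980.
\bibitem{sparse} R. Shah, N. Srivastava and E. Zeng. Sparse pseudospectral shattering. arXiv preprint, 2024.
\bibitem{sjostrand} J. Sj\"ostrand. Eigenvalue distribution for non-self-adjoint operators with small multiplicative random perturbations. \emph{Ann. Fac. Sci. Toulouse Math.} 18, 2009.
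\bibitem{sz} J. Sj\"ostrand and M. Zworski. Elementary linear algebra for advanced spectral problems. \emph{Ann. Inst. Fourier} 57, 2007.
\end{thebibliography}

\appendix

\section{Short Seeds and Sparse Perturbations}\label{sec:lower}

The first proposition shows that for $\gamma\le n^{-1/2}$, oblivious shattering needs more than $\log_2(n/2)$ random bits.

\begin{proposition}\label{prop:seed}
Let $E_1,\dots,E_m\in\C^{n\times n}$ have norm at most $n^{-1/2}$, where $m\le n/2$. There is a matrix $A$ with $\|A\|\le1$ such that $\gap(A+E_i)=0$ for every $i$.
\end{proposition}

\begin{proof}
Let columns $2i-1$ and $2i$ of $A$ agree with those of $-E_i$, and let any remaining columns be zero. Then $\|A\|\le\|A\|_F\le1$, and each $A+E_i$ has two zero columns.
\end{proof}

The second shows that the fast products in Theorem \ref{thm:main} cannot come from sparsity. For $\gamma=1/n$ and $d=n^{o(1)}$, its lower bound grows faster than any power of $n$.

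\begin{proposition}\label{prop:sparse}
Let $n\ge4$, $d\ge1$ and $0<\gamma\le1/4$, and put $\ell=\lfloor\log(n/4)/\log(2d+2)\rfloor$. Let $E$ be any random $n\times n$ matrix that always has norm at most $\gamma$ and at most $dn$ nonzero entries. There is a deterministic $A\in\{0,1\}^{n\times n}$ with $\|A\|\le1$ such that
\[
\P\left[\kappa_V(A+E)\ge\frac{(2\gamma)^{-\ell}}{6\sqrt n}\right]\ge\frac12 .
\]
\end{proposition}

\begin{proof}
By averaging, it suffices to prove the bound for a fixed $E$ and a random $A$ whose law does not depend on $E$. Let $\pi$ be a uniform permutation, with matrix $W$ given by $We_i=e_{\pi(i)}$. Let $a$ be an independent uniform index, and put $A=W^\T(I-e_ae_a^\T)$. Then
\[
W(A+E-z)=I-e_ae_a^\T+B,\qquad B:=W(E-z).
\]
Let $S$ consist of the diagonal and the positions of the nonzero entries of $E$, so that $|S|\le(d+1)n$. For every $z$, the matrix $B$ is supported on the directed graph with arcs $(\pi(i),j)$, $(i,j)\in S$.

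A simple cycle of length $r$ in this graph, with a marked vertex, arises from a sequence $(i_1,j_1),\dots,(i_r,j_r)$ in $S$ with distinct $i_u$ and with $\pi(i_{u+1})=j_u$, indices taken cyclically. For $r\le\ell\le n/2$, a given sequence has this property with probability at most $(2/n)^r$. So the expected number of vertices on cycles of length at most $\ell$ is at most $\sum_{r=1}^\ell(2d+2)^r\le n/2$. With probability at least $1/2$, the vertex $a$ lies on no such cycle, and then $(B^r)_{aa}=0$ for $1\le r\le\ell$ and all $z$.

Assume this, and let $|z|\le\gamma$, so that $\|B\|\le2\gamma\le1/2$. The vector $v=(I+B)^{-1}e_a$ has $\|v\|\ge2/3$, and its Neumann series gives $|1-v_a|\le2(2\gamma)^{\ell+1}$. Since $(I-e_ae_a^\T+B)v=(1-v_a)e_a$, we get
\[
\sigma_n(A+E-z)\le3(2\gamma)^{\ell+1}.
\]
By the Bauer--Fike theorem, the disk $|z|\le\gamma$ is then covered by $n$ disks of radius $3(2\gamma)^{\ell+1}\kappa_V(A+E)$. Comparing areas gives the result.
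\end{proof}

\end{document}
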